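\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage[left=2.5cm,right=2.5cm,top=2.5cm,bottom=2.5cm]{geometry}

\def\tm#1{\item[{\rm (#1)}]}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Nor}{N_{\mathrm{or}}}
\newcommand{\oor}{\omega_{\mathrm{or}}}
\newcommand{\oec}{\omega_{\mathrm{ec}}}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{theo}[prop]{Theorem}
\newtheorem{corl}[prop]{Corollary}
\newtheorem*{ques1}{Question 1}
\newtheorem*{ques2}{Question 2}

\theoremstyle{definition}
\newtheorem*{rem1}{Remark~1}

\title[Weak diameter and absolute cliques]{Large digraphs of given weak diameter and absolute cliques from twisted de Bruijn digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We prove that the Moore bound for digraphs of given degree and weak (unilateral) diameter is asymptotically attained for every diameter, even by oriented graphs. We also determine, up to an error linear in~$\Delta$, the largest order of an oriented clique and of a $2$-edge-coloured clique of maximum degree~$\Delta$.
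\end{abstract}

\maketitle

\section{Introduction}

The \emph{weak distance}, or \emph{unilateral distance}, between two vertices of a digraph is the length of a shortest directed path joining them in one direction or the other. The largest weak distance between two vertices is the \emph{weak diameter} of the digraph. Denote by $N(d,D)$ the largest order of a digraph of weak diameter at most~$D$ whose indegrees and outdegrees are at most~$d$. Denote by $\Nor(d,D)$ the same maximum over \emph{oriented graphs}, i.e.\ digraphs without loops and pairs of opposite arcs. Counting paths gives the Moore bound
\begin{equation}\label{moore}
\Nor(d,D)\leq N(d,D)\leq M(d,D):=1+2(d+d^2+\cdots+d^D).
\end{equation}
Finding $N(d,D)$ is the unilateral version of the degree/diameter problem, which is surveyed in~\cite{MS}.

For the usual diameter, the corresponding Moore bounds are asymptotically sharp when $D$ is fixed and $d$ grows. In the directed case, this is shown by the de Bruijn and Kautz digraphs, which have $d^D$ and $d^D+d^{D-1}$ vertices. In the undirected case, it was conjectured by Bollob\'as and proved recently in~\cite{CK}. For the weak diameter, the de Bruijn and Kautz digraphs reach only about one half of $M(d,D)$, because they join every pair of vertices in both directions.

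The unilateral problem was studied by G\'omez, Canale, and Mu\~noz. They constructed large digraphs for small $d$ and $D$ in~\cite{GCM1}. In~\cite{GCM2}, they gave general bounds and infinite families, with optimal results for bipartite digraphs and for weak diameter~$3$. To our knowledge, the asymptotic sharpness of Eq.~\eqref{moore} has remained open in general, and for every even~$D$ in particular. Our first result establishes it for all diameters at once.

\begin{theo}\label{main1}
Let $D\geq 2$. Then
\begin{enumerate}
\tm{1} $N(d,D)\geq 2(d-2)^D$ for every even $d\geq 4$;

\tm{2} $\Nor(d,D)\geq 2(d-400)^D$ for every $d>400$.
\end{enumerate}
\end{theo}

Comparing these bounds with Eq.~\eqref{moore}, we obtain the following statement.

\begin{corl}\label{asympt}
For every fixed $D\geq 2$, both $N(d,D)$ and $\Nor(d,D)$ are equal to
$$2d^D+O(d^{D-1}).$$
Moreover, $\Nor(d,D)/M(d,D)\rightarrow 1$ whenever $d\rightarrow\infty$ and $2\leq D=o(d)$.
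\end{corl}

Our second result comes from the theory of graph homomorphisms. An \emph{oriented clique} is an oriented graph whose oriented chromatic number equals its order. These are exactly the oriented graphs of weak diameter at most~$2$~\cite{KM}. Similarly, a \emph{$2$-edge-coloured clique} is a graph with edges of two colours in which any two nonadjacent vertices are the ends of a path consisting of two edges of different colours. These are the two basic kinds of \emph{absolute cliques} of coloured mixed graphs~\cite{BDS}. Let $\oor(\Delta)$ and $\oec(\Delta)$ be the largest orders of an oriented clique and of a $2$-edge-coloured clique, respectively, whose underlying graph has maximum degree at most~$\Delta$.

It is known that $\oor(\Delta)\leq \Delta^2/2+\Delta+1$~\cite[Proposition~3.2]{DMS}. In the other direction, \cite[Lemma~2]{Wood} provides oriented cliques with about $\Delta^2/8$ vertices, and another quadratic lower bound was obtained in~\cite{DPS}. Thus $\oor(\Delta)=\Theta(\Delta^2)$ (see also~\cite{CDNRS}), but the constructions known to us fall short of the upper bound by a constant factor. The next theorem removes this factor.

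\begin{theo}\label{main2}
Let $\Delta>70$ and $\omega\in\{\oor(\Delta),\oec(\Delta)\}$. Then
$$\frac{(\Delta-70)^2}{2}\leq \omega\leq \frac{\Delta^2}{2}+\Delta+1.$$
In particular, $\omega=\Delta^2/2+O(\Delta)$.
\end{theo}

\begin{rem1}
All the constructions are explicit and need no assumptions on prime powers. We have not tried to optimize the constants $400$ and $70$. For $D=3$, the leading term of $N(d,D)$ is due to~\cite{GCM2}.
\end{rem1}

Both theorems rest on one construction. We attach to the vertices of a de Bruijn digraph labels from a finite abelian group~$Z$. Such labellings are a standard tool in the degree/diameter problem (see voltage assignments in~\cite{MS}). Our group $Z$ is the disjoint union of two translates of a cube. A walk of length $D$ from $\alpha$ to $\beta$ exists when the sum of their labels lies in some translate of this cube, and a walk from $\beta$ to $\alpha$ exists when the same sum lies in another translate. The new ingredient is a twist: at each step the label is moved by half a side of the cube in two coordinates, or is not moved, according to whether the incoming letter is larger or smaller than the outgoing one. Reversing the roles of $\alpha$ and $\beta$ reverses all these comparisons, and this makes the two translates complementary.

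The text is arranged as follows. In Section~$2$, we recall the counting bounds and introduce the group~$Z$. Twisted de Bruijn digraphs are defined and studied in Section~$3$. Theorems~\ref{main1} and~\ref{main2} are proved in Sections~$4$ and~$5$, respectively.

\vspace{5mm}

\noindent \textbf{Notation.}

\vspace{2mm}

\noindent For a positive integer $m$, we write $[m]=\{1,\ldots,m\}$. The elements of $[m]$ are called \emph{letters}, and the elements $\mathbf{a}=(a_1,\ldots,a_D)$ of $[m]^D$ are called \emph{words}.

\vspace{2mm}

\noindent The standard basis of $\Z^D$ is $e_1,\ldots,e_D$. An element or a subset of $\Z^D$ and its image in a quotient group are denoted by the same symbol.

\vspace{2mm}

\noindent For subsets $X$ and $Y$ of an abelian group, $X+Y=\{x+y:~x\in X,~y\in Y\}$.

\section{Preliminaries}

This section contains the upper bounds and the properties of the group of labels.

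\subsection{Counting bounds}
All graphs and digraphs are finite and have no multiple edges or arcs. Walks in digraphs are directed. Loops are allowed in auxiliary digraphs. Deleting them does not change the weak diameter.

Suppose that a digraph has $n$ vertices, outdegrees at most $d$, and weak diameter at most~$D$. Each vertex is the origin of at most $d+\cdots+d^D$ paths of positive length at most~$D$, and each unordered pair of distinct vertices is the pair of ends of such a path. So $\binom{n}{2}\leq n(d+\cdots+d^D)$, which is Eq.~\eqref{moore}.

For oriented cliques, the following lemma is~\cite[Proposition~3.2]{DMS}. The same count works for both kinds of cliques.

\begin{lemm}\label{upper}
Both $\oor(\Delta)$ and $\oec(\Delta)$ are at most $\Delta^2/2+\Delta+1$.
\end{lemm}

\begin{proof}
Consider a clique of order $n$. The neighbours of a vertex split into two sets, by the direction of the arc or by the colour of the edge. So the vertex is the middle of at most $\Delta^2/4$ directed, respectively two-coloured, paths of length~$2$. There are at most $n\Delta/2$ adjacent pairs. Hence $\binom{n}{2}\leq n\Delta/2+n\Delta^2/4$, and the bound follows.
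\end{proof}

\subsection{The group of labels}
Let $D\geq 2$, and let $b$ be a positive even integer. Put
$$\Lambda=\{(bx_1,\ldots,bx_D):~x_i\in\Z,~x_1+\cdots+x_D~\text{is even}\},\qquad Z=Z(D,b)=\Z^D/\Lambda.$$
Permutations of the coordinates and changes of their signs preserve $\Lambda$, and so they induce automorphisms of $Z$. Let $\sigma$ be the automorphism given by
$$\sigma e_i=e_{i+1}\quad(1\leq i<D),\qquad \sigma e_D=-e_1.$$
Then $\sigma^D=-1$. Define the following subsets and elements of $Z$:
$$S_i=\{0,e_i,\ldots,(b-1)e_i\},\qquad P=S_1+\cdots+S_D,\qquad z=be_1,\qquad \tau=\frac{b}{2}(e_1-e_2).$$

\begin{lemm}\label{group}
The following statements hold in $Z$:
\begin{enumerate}
\tm{1} $|S_i|=b$, $|Z|=2b^D$, and $Z$ is the disjoint union of $P$ and $P+z$;

\tm{2} $2z=2\tau=0$ and $be_i=z$ for every $i$;

\tm{3} $\tau+\sigma\tau+\cdots+\sigma^{D-1}\tau=z$.
\end{enumerate}
\end{lemm}

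\begin{proof}
Every vector of $\Z^D$ is uniquely written as $p+bx$, where $p\in\{0,\ldots,b-1\}^D$ and $x\in\Z^D$. Its class modulo $\Lambda$ determines, and is determined by, the vector $p$ and the parity of $x_1+\cdots+x_D$. This class is $p$ for even parity and $p+z$ for odd parity. This proves Statement~$(1)$. Statement~$(2)$ holds because $2be_1$ and $b(e_1-e_i)$ belong to $\Lambda$. Finally, $\tau=(1-\sigma)(\frac{b}{2}e_1)$, so the sum in Statement~$(3)$ telescopes to $(1-\sigma^D)(\frac{b}{2}e_1)=be_1$.
\end{proof}

\section{Twisted de Bruijn digraphs}

In this section, we define the main family of digraphs, bound its weak diameter, and locate its loops and pairs of opposite arcs.

\subsection{Construction}
Let $m\geq 1$, and let $D$, $b$, and $Z$ be as in Subsection~2.2. Given letters $a,c\in[m]$, put
$$E(a,c)=\begin{cases}
\{1\} & \text{if } a<c,\\
\{0\} & \text{if } a>c,\\
\{0,1\} & \text{if } a=c.
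\end{cases}$$
For $\varepsilon\in\{0,1\}$, we have
\begin{equation}\label{skew}
\varepsilon\in E(a,c)\Leftrightarrow 1-\varepsilon\in E(c,a).
\end{equation}

The \emph{twisted de Bruijn digraph} $\Gamma=\Gamma(m,D,b)$ has vertex set $[m]^D\times Z$ and arcs
\begin{equation}\label{arcs}
(a_1,\ldots,a_D;u)\rightarrow(a_2,\ldots,a_D,c;\ \sigma u+s+\varepsilon\tau),
\end{equation}
where $c\in[m]$, $s\in S_1$, and $\varepsilon\in E(a_1,c)$. We call $u$ the \emph{label} of the vertex $(\mathbf{a};u)$ and $\{\mathbf{a}\}\times Z$ the \emph{fibre} over~$\mathbf{a}$. The arc~\eqref{arcs} is \emph{ordinary} if $c\neq a_1$.

\begin{lemm}\label{degree}
The digraph $\Gamma$ has $2(bm)^D$ vertices. Every vertex is the tail of $b(m-1)$ ordinary arcs and the head of $b(m-1)$ ordinary arcs. It has at most $2b$ outneighbours and at most $2b$ inneighbours in any one fibre, and its indegree and outdegree are at most $b(m+1)$.
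\end{lemm}

\begin{proof}
The order is given by Lemma~\ref{group}(1). Fix the two words in Eq.~\eqref{arcs}, and let $v$ be the label of the head. For a given $u$, the possible $v$ form the union of the sets $\sigma u+S_1+\varepsilon\tau$ over $\varepsilon\in E(a_1,c)$. For a given $v$, the possible $u$ form the union of the sets $\sigma^{-1}(v-S_1-\varepsilon\tau)$. Each union has $b$ elements if $c\neq a_1$ and at most $2b$ elements if $c=a_1$. Given the tail, exactly one of the $m$ choices of $c$ equals $a_1$. Given the head, exactly one of the $m$ choices of $a_1$ equals $c$. The lemma follows.
\end{proof}

The main property of $\Gamma$ is stated next.

\begin{prop}\label{walk}
Let $\alpha=(\mathbf{a};u)$ and $\beta=(\mathbf{c};v)$ be vertices of $\Gamma$, not necessarily distinct. Then $\Gamma$ has a walk of length $D$ from $\alpha$ to $\beta$ or from $\beta$ to $\alpha$. If $a_i\neq c_i$ for every $i$, then all arcs of this walk are ordinary.
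\end{prop}

\begin{proof}
Choose $\varepsilon_i\in E(a_i,c_i)$ for $1\leq i\leq D$, and put
$$F=\sum_{i=1}^D\varepsilon_i\sigma^{D-i}\tau.$$
Given $s_1,\ldots,s_D\in S_1$, define $u_0=u$ and $u_i=\sigma u_{i-1}+s_i+\varepsilon_i\tau$. The vertices
$$(a_{i+1},\ldots,a_D,c_1,\ldots,c_i;u_i),\qquad 0\leq i\leq D,$$
form a walk from $\alpha$ to the fibre over $\mathbf{c}$, because the $i$th step removes the letter $a_i$ and appends the letter $c_i$. Since $\sigma^D=-1$, the last label is
$$u_D=-u+\sum_{i=1}^D\sigma^{D-i}s_i+F.$$
As $\sigma^{D-i}S_1=S_{D-i+1}$, the middle term runs over $P$ when $s_1,\ldots,s_D$ run over $S_1$. Therefore there is a walk of length $D$ from $\alpha$ to $\beta$ whenever
\begin{equation}\label{forward}
u+v\in P+F.
\end{equation}

By Eq.~\eqref{skew}, we have $1-\varepsilon_i\in E(c_i,a_i)$. So the same argument applies with $\alpha$ and $\beta$ interchanged and $\varepsilon_i$ replaced by $1-\varepsilon_i$. The element $F$ is then replaced by
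$$\sum_{i=1}^D(1-\varepsilon_i)\sigma^{D-i}\tau=z-F=z+F,$$
where the first equality follows from Lemma~\ref{group}(3) and the second one from $2\tau=0$. Therefore there is a walk of length $D$ from $\beta$ to $\alpha$ whenever
\begin{equation}\label{backward}
u+v\in P+z+F.
\end{equation}
By Lemma~\ref{group}(1), one of Eqs.~\eqref{forward} and~\eqref{backward} holds. In both walks, the $i$th arc is ordinary if $a_i\neq c_i$.
\end{proof}

\begin{corl}\label{digraphs}
If $d\geq 4$ is even, then $N(d,D)\geq 2(d-2)^D$.
\end{corl}

\begin{proof}
Take $b=2$ and $m=(d-2)/2$, delete the loops of $\Gamma$, and apply Lemma~\ref{degree} and Proposition~\ref{walk}.
\end{proof}

\subsection{Short closed walks}
In this subsection, $b=2$ and $D\geq 3$. Let $B$ be the set of vertices of $\Gamma$ lying on a closed walk of length~$2$. Thus $B$ contains all vertices with loops and the ends of all pairs of opposite arcs.

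\begin{lemm}\label{short}
The following statements hold:
\begin{enumerate}
\tm{1} every vertex of $\Gamma$ has at most $4$ outneighbours and at most $4$ inneighbours in~$B$;

\tm{2} $B$ can be partitioned into classes of size at most $128$ so that no arc joins two different classes.
\end{enumerate}
\end{lemm}

\begin{proof}
Call a word $\mathbf{a}$ \emph{periodic} if $a_i=a_{i+2}$ for $1\leq i\leq D-2$. Two steps in $\Gamma$ shift a word by two positions, so the word of every vertex of $B$ is periodic. Since $D\geq 3$, the word $(a_2,\ldots,a_D,c)$ can be periodic only for $c=a_{D-1}$, and the word $(c,a_1,\ldots,a_{D-1})$ can be periodic only for $c=a_2$. So the outneighbours of a vertex that belong to $B$ lie in one fibre, and the same is true for the inneighbours. Statement~$(1)$ now follows from Lemma~\ref{degree}.

Let us show that a fibre contains at most $64$ vertices of $B$. Put $T=S_1\cup(S_1+\tau)$, so that $|T|\leq 4$. If $(\mathbf{a};u)\in B$, then $u=\sigma(\sigma u+t)+t'$ for some $t,t'\in T$. Hence
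$$(1-\sigma^2)u\in\sigma T+T,$$
and the set on the right has at most $16$ elements. It remains to check that the kernel of $1-\sigma^2$ has order at most~$4$. Since $Z$ is finite, this kernel has the same order as
$$Q=Z/(1-\sigma^2)Z.$$
On $Q$, we have $\sigma^2=1$ and $\sigma^D=-1$. In particular, $Q$ is generated by $e_1$ and $e_2=\sigma e_1$. If $D$ is even, then $-1=\sigma^D=1$ on $Q$, so $2Q=0$ and $|Q|\leq 4$. If $D$ is odd, then $\sigma=\sigma^D=-1$ on $Q$, so $Q$ is generated by $e_1$. As $4e_1=2z=0$, we again have $|Q|\leq 4$.

Now partition $B$ according to the set $\{a_1,a_2\}$ of the first two letters. At most two periodic words give the same set, so every class has at most $128$ vertices. If an arc starts at $(\mathbf{a};u)\in B$, then the word of its head begins with $a_2,a_3$, and $a_3=a_1$. So an arc between two vertices of $B$ stays in one class. This proves Statement~$(2)$.
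\end{proof}

\section{Oriented graphs}

We now remove the loops and the opposite arcs at the cost of a bounded increase in the degree. The cases $D\geq 3$ and $D=2$ need different arguments, because for $D=2$ every word lies on a closed walk of length~$2$ in the de Bruijn digraph.

\begin{prop}\label{orientedbig}
Let $D\geq 3$ and $m\geq 1$. There is an oriented graph of weak diameter at most~$D$ with at least $2(2m)^D$ vertices whose indegrees and outdegrees are at most $2m+393$.
\end{prop}

\begin{proof}
Let $\Gamma=\Gamma(m,D,2)$, and let $B$ and its classes be as in Lemma~\ref{short}. Replace every $\alpha\in B$ by three \emph{copies} $\alpha^{(j)}$, $j\in\Z/3\Z$. A vertex outside $B$ is regarded as its own unique copy. For every arc $\alpha\rightarrow\beta$ of $\Gamma$, including the loops, draw the following arcs:
\begin{enumerate}
\tm{1} $\alpha^{(j)}\rightarrow\beta^{(j+1)}$ for all $j\in\Z/3\Z$, if $\alpha,\beta\in B$;

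\tm{2} an arc from each copy of $\alpha$ to each copy of $\beta$, otherwise.
\end{enumerate}
A closed walk of length $1$ or $2$ in the resulting digraph projects to a closed walk of the same length in~$\Gamma$. All vertices of the latter walk belong to $B$. So the index $j$ increases by $1$ or $2$ along the former one, which is impossible. Thus the resulting digraph is an oriented graph.

Next, for each class of $B$, join every two distinct nonadjacent copies of its vertices by one arc, directed arbitrarily. Denote the oriented graph obtained by $\Gamma'$. It has at least $2(2m)^D$ vertices. By Lemmas~\ref{degree} and~\ref{short}, its indegrees and outdegrees are at most
$$(2m+2)+2\cdot 4+(3\cdot 128-1)=2m+393.$$

Let $\alpha'$ and $\beta'$ be distinct vertices of $\Gamma'$ that are copies of $\alpha$ and $\beta$, respectively. By Proposition~\ref{walk}, we may assume that $\Gamma$ has a walk
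$$\alpha=\alpha_0\rightarrow\alpha_1\rightarrow\cdots\rightarrow\alpha_D=\beta.$$
If all its vertices belong to $B$, then they lie in one class by Lemma~\ref{short}(2), and so $\alpha'$ and $\beta'$ are adjacent.

Suppose that $\alpha_i\notin B$ for some $i$. For every arc of $\Gamma$, each copy of the tail has an outneighbour among the copies of the head, and each copy of the head has an inneighbour among the copies of the tail. Hence $\alpha_0\rightarrow\cdots\rightarrow\alpha_i$ lifts to a walk starting at $\alpha'$, and $\alpha_i\rightarrow\cdots\rightarrow\alpha_D$ lifts to a walk ending at $\beta'$. Since $\alpha_i$ has only one copy, these two lifts form a walk of length $D$ from $\alpha'$ to~$\beta'$.
\end{proof}

\begin{prop}\label{orientedtwo}
Let $m\geq 1$. There is an oriented graph of weak diameter at most~$2$ with $72m^2$ vertices whose indegrees and outdegrees are at most $6m+41$ and whose underlying graph has maximum degree at most $12m+59$.
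\end{prop}

\begin{proof}
Let $Z=Z(2,6)$, so that $|Z|=72$. Since $\Lambda\subseteq 6\Z^2$, the formula
$$\kappa(x_1e_1+x_2e_2)=x_1+x_2 \bmod 3$$
defines a homomorphism from $Z$ onto $\Z/3\Z$. Each of its three level sets has $24$ elements and meets every translate of $S_1$ and every translate of $S_2$. On the set $[m]^2\times Z$, draw arcs of three types:
\begin{enumerate}
\tm{1} the ordinary arcs of $\Gamma(m,2,6)$;

\tm{2} the arcs $(a_1,a_2;u)\rightarrow(a_2,a_1;v)$ with $\kappa(v)=\kappa(u)+1$;

\tm{3} the arcs of a tournament on each level set of $\kappa$ in each fibre.
\end{enumerate}
Every vertex is the tail of $6(m-1)+24$ arcs of the first two types, is the head of the same number of them, and is incident with $23$ arcs of type~$(3)$. This gives the required bounds on the degrees.

An arc of type~$(1)$ or~$(2)$ leads from a word $(a_1,a_2)$ to a word $(a_2,c)$, and it has type~$(2)$ exactly when $c=a_1$. So a loop or a closed walk of length~$2$ formed by such arcs consists of arcs of type~$(2)$. Then $\kappa$ increases by $1$ or $2$ along it, which is impossible. In particular, the only arcs of these types inside a fibre have type~$(2)$. They change $\kappa$, so they are not opposite to arcs of type~$(3)$. Thus we have an oriented graph.

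Let $\alpha=(a_1,a_2;u)$ and $\beta=(c_1,c_2;v)$ be distinct vertices. There are four cases.

\smallskip

\emph{Case 1: $a_1\neq c_1$ and $a_2\neq c_2$.} By Proposition~\ref{walk}, two arcs of type~$(1)$ join $\alpha$ and $\beta$ in one of the directions.

\smallskip

\emph{Case 2: $a_1\neq c_1$ and $a_2=c_2$.} The arcs of type~$(1)$ from $\alpha$ to the fibre over $(a_2,c_1)$ end at vertices whose labels form a translate of $S_1$. One of these labels, say $w$, satisfies $\kappa(w)=\kappa(v)-1$. Then $(a_2,c_1;w)\rightarrow\beta$ is an arc of type~$(2)$.

\smallskip

\emph{Case 3: $a_1=c_1$ and $a_2\neq c_2$.} The arcs of type~$(1)$ from the fibre over $(a_2,a_1)$ to $\beta$ start at vertices whose labels form a translate of $-\sigma^{-1}S_1=S_2$. One of these labels, say $w$, satisfies $\kappa(w)=\kappa(u)+1$. Then $\alpha\rightarrow(a_2,a_1;w)$ is an arc of type~$(2)$.

\smallskip

\emph{Case 4: $a_1=c_1$ and $a_2=c_2$.} If $\kappa(u)=\kappa(v)$, then $\alpha$ and $\beta$ are joined by an arc of type~$(3)$. Otherwise, interchanging $\alpha$ and $\beta$ if necessary, we may assume that $\kappa(v)=\kappa(u)+2$. Then $\alpha\rightarrow(a_2,a_1;w)\rightarrow\beta$ for every $w$ with $\kappa(w)=\kappa(u)+1$.

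\smallskip

In each case, the weak distance between $\alpha$ and $\beta$ is at most~$2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main1}]
Statement~$(1)$ is Corollary~\ref{digraphs}. Let $d>400$. If $D\geq 3$, then apply Proposition~\ref{orientedbig} with $m=\lfloor(d-393)/2\rfloor$. Since $2m\geq d-394$, we obtain $\Nor(d,D)\geq 2(d-394)^D$. If $D=2$, then apply Proposition~\ref{orientedtwo} with $m=\lfloor(d-41)/6\rfloor$. Since $6m\geq d-46$, we obtain $\Nor(d,2)\geq 2(6m)^2\geq 2(d-46)^2$.
\end{proof}

\section{Absolute cliques}

The oriented cliques required for Theorem~\ref{main2} are provided by Proposition~\ref{orientedtwo}. For $2$-edge-coloured cliques, we use an undirected form of the twist, in which $\sigma$ is replaced by two reflections.

Let $Z=Z(2,4)$, so that $|Z|=32$, and let $\rho_1$ and $\rho_2$ be the automorphisms of $Z$ changing the sign of the first and of the second coordinate, respectively. For distinct letters $a,c\in[m]$, put
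$$t(a,c)=\begin{cases}
\phantom{-}2e_2 & \text{if } a<c,\\
-2e_2 & \text{if } a>c.
\end{cases}$$
Then $t(c,a)=-t(a,c)$, and $2t(a,c)=z$ by Lemma~\ref{group}(2). The formula
$$\pi(x_1e_1+x_2e_2)=x_1+x_2\bmod 2$$
defines a homomorphism from $Z$ onto $\Z/2\Z$. It takes each value exactly twice on every translate of $S_1$ and on every translate of $S_2$.

Let $\Sigma=\Sigma(m)$ be the graph with vertex set $[m]^2\times Z$ and the following edges:
\begin{enumerate}
\tm{1} for $c\neq a_1$, an edge of colour $1$ joins $(a_1,a_2;u)$ and $(c,a_2;v)$ if $v\in\rho_1u+t(a_1,c)+S_1$;

\tm{2} for $c\neq a_2$, an edge of colour $2$ joins $(a_1,a_2;u)$ and $(a_1,c;v)$ if $v\in\rho_2u+S_2$;

\tm{3} distinct vertices $(\mathbf{a};u)$ and $(\mathbf{a};v)$ are joined by an edge of colour $1$ if $\pi(u)=\pi(v)$ and by an edge of colour $2$ otherwise.
\end{enumerate}
These rules are symmetric in the two vertices. Indeed, $\rho_1$ fixes $t(a_1,c)$ and negates every $s\in S_1$, so $v=\rho_1u+t(a_1,c)+s$ is equivalent to $u=\rho_1v+t(c,a_1)+s$. Likewise, $v=\rho_2u+s$ is equivalent to $u=\rho_2v+s$ for $s\in S_2$.

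\begin{prop}\label{coloured}
The graph $\Sigma(m)$ is a $2$-edge-coloured clique with $32m^2$ vertices, and it is regular of degree $8m+23$.
\end{prop}

\begin{proof}
Each vertex lies on $4(m-1)$ edges of type~$(1)$, on $4(m-1)$ edges of type~$(2)$, and on $31$ edges of type~$(3)$. So its degree is $8m+23$.

Two distinct vertices of one fibre are adjacent. Let $\alpha=(a_1,a_2;u)$ and $\beta=(c_1,c_2;v)$ lie in different fibres.

Suppose first that $a_1\neq c_1$ and $a_2\neq c_2$, and put $t=t(a_1,c_1)$. An edge of type~$(1)$ followed by an edge of type~$(2)$ leads from $\alpha$ to those vertices of the fibre over $(c_1,c_2)$ whose labels belong to
$$\rho_2(\rho_1u+t+S_1)+S_2=-u-t+P.$$
An edge of type~$(2)$ followed by an edge of type~$(1)$ leads to those whose labels belong to
$$\rho_1(\rho_2u+S_2)+t+S_1=-u+t+P.$$
The second set is the translate of the first one by $2t=z$. By Lemma~\ref{group}(1), their union is~$Z$. So $\alpha$ and $\beta$ are joined by a path of two edges of different colours.

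If $a_2=c_2$, then the labels of the neighbours of $\beta$ in the fibre of $\alpha$ form a translate of $S_1$, and the corresponding edges have colour~$1$. One of these labels, say $w$, satisfies $\pi(w)\neq\pi(u)$. The edge between $\alpha$ and $(a_1,a_2;w)$ has colour~$2$, as required.

If $a_1=c_1$, then the labels of the neighbours of $\beta$ in the fibre of $\alpha$ form a translate of $S_2$, and the corresponding edges have colour~$2$. Two of these labels have the same value of $\pi$ as~$u$, so one of these two, say $w$, differs from $u$. The edge between $\alpha$ and $(a_1,a_2;w)$ has colour~$1$, and the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
The upper bound is Lemma~\ref{upper}. Let $\Delta>70$. Proposition~\ref{orientedtwo} with $m=\lfloor(\Delta-59)/12\rfloor\geq 1$ gives
$$\oor(\Delta)\geq \frac{(12m)^2}{2}\geq\frac{(\Delta-70)^2}{2}.$$
Proposition~\ref{coloured} with $m=\lfloor(\Delta-23)/8\rfloor$ gives
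$$\oec(\Delta)\geq\frac{(8m)^2}{2}\geq\frac{(\Delta-30)^2}{2}.\qedhere$$
\end{proof}

Two problems are left open by our method. The steps at which the incoming and outgoing letters coincide cost us a factor of about $(1-2/d)^D$ in Theorem~\ref{main1}(1), so the theorem is not sharp when $D$ is large compared with $d$.

\begin{ques1}
Does $N(d,D)/M(d,D)$ tend to $1$ as $d\rightarrow\infty$ uniformly in $D$?
\end{ques1}

In a mixed graph with $k$ colours of arcs and $l$ colours of edges, there are $p=2k+l$ types of adjacency. The count from Lemma~\ref{upper} bounds the order of an absolute clique of maximum degree $\Delta$ by $(1-1/p)\Delta^2+\Delta+1$. Theorem~\ref{main2} shows that this bound is asymptotically sharp in both cases with $p=2$.

\begin{ques2}
Is this bound asymptotically sharp for every fixed $p\geq 3$?
\end{ques2}

\begin{thebibliography}{99}

\bibitem{BDS}
\emph{J.~Bensmail, C.~Duffy, S.~Sen}, Analogues of cliques for $(m,n)$-colored mixed graphs, Graphs Combin., \textbf{33} (2017), 735--750.

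\bibitem{CK}
\emph{W.~Cames van Batenburg, S.~Korsky}, Asymptotically attaining the Moore bound, arXiv:2608.03965 (2026).

\bibitem{CDNRS}
\emph{D.~Chakraborty, S.~Das, S.~Nandi, D.~Roy, S.~Sen}, On clique numbers of colored mixed graphs, arXiv:2104.07416 (2021).

\bibitem{DPS}
\emph{S.~Das, S.~Prabhu, S.~Sen}, A study on oriented relative clique number, Discrete Math., \textbf{341} (2018), 2049--2057.

\bibitem{DMS}
\emph{C.~Duffy, G.~MacGillivray, \'E.~Sopena}, Oriented colourings of graphs with maximum degree three and four, Discrete Math., \textbf{342} (2019), 959--974; arXiv:1812.05510.

\bibitem{GCM1}
\emph{J.~G\'omez, E.~A.~Canale, X.~Mu\~noz}, On the unilateral $(\Delta,D^*)$-problem, Networks, \textbf{36} (2000), 164--171.

\bibitem{GCM2}
\emph{J.~G\'omez, E.~A.~Canale, X.~Mu\~noz}, Unilaterally connected large digraphs and generalized cycles, Networks, \textbf{42} (2003), 181--188.

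\bibitem{KM}
\emph{W.~F.~Klostermeyer, G.~MacGillivray}, Analogues of cliques for oriented coloring, Discuss. Math. Graph Theory, \textbf{24} (2004), 373--387.

\bibitem{MS}
\emph{M.~Miller, J.~\v{S}ir\'a\v{n}}, Moore graphs and beyond: a survey of the degree/diameter problem, Electron. J. Combin., Dynamic Survey DS14 (2013).

\bibitem{Wood}
\emph{D.~R.~Wood}, On the oriented chromatic number of dense graphs, Contrib. Discrete Math., \textbf{2} (2007), 145--152; arXiv:math/0611865.

\end{thebibliography}

\end{document}
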